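\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cc}{\mathfrak c}
\newcommand{\g}{\mathfrak g}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Polarizations of symplectic groupoids and linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a symplectic groupoid need not admit a polarization in the
sense of Hawkins, not even a complex one defined near a single unit. More
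precisely, at an algebraically isolated zero of a Poisson structure in
dimension three, a polarization exists if and only if the Poisson structure
is linearizable. As an application, we obtain integrable polynomial Poisson
structures on $\R^3$, and integrable Poisson structures on every
$3$-manifold, whose symplectic groupoids cannot be polarized. In smaller
dimensions there is no local obstruction.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Geometric quantization of a symplectic manifold requires a polarization, that
is, an involutive Lagrangian subbundle of the complexified tangent bundle. By
Darboux's theorem polarizations always exist locally, so their existence is a
global question. A Poisson manifold $(M,\pi)$ has no such universal local
model. Hawkins proposes in \cite{Hawkins08} to quantize it by a convolution
algebra of its symplectic groupoid $\Sigma\rightrightarrows M$, and for this
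the polarization of $\Sigma$ has to be compatible with the multiplication and
the inversion. He finds such polarizations in a long list of examples. He also
raises the issue that there may not be enough of them to reach all the Poisson
manifolds that ought to be quantizable. This paper shows that there are not,
and that the failure is already local.

\medskip

The obstructions known to us concern special kinds of polarizations.
\emph{Real} polarizations are multiplicative foliations. Their infinitesimal
counterparts are studied in \cite[Section 7]{Hawkins08}, where their
limitations are pointed out, and they are described by infinitesimal ideal
systems in \cite{JoOr14}. The scarcity of real polarizations led Bonechi,
Ciccoli, Qiu and Tarlini to use singular ones instead \cite{BCQT14}. For
symplectic manifolds there are also the global examples of Gotay
\cite{Gotay87}. None of this decides the local problem, because complex
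polarizations are much more flexible than real ones. For instance, every
Poisson structure on a surface has a complex polarization near each point,
however degenerate its zeros are (Example \ref{surfaces}). Moreover, the
definition in \cite{Hawkins08} allows the real part of a polarization to have
varying rank. We impose no regularity on it.

Our main result concerns the zeros of a Poisson structure on a $3$-manifold at
which the Taylor series of the coefficients generate an ideal of finite
codimension. At such a zero, a polarization exists if and only if $\pi$ is
smoothly linearizable, and then every polarization is real (Theorem
\ref{main}). The proof associates to a polarization an ideal $\cc$ of the
isotropy Lie algebra at the zero. In any dimension, polarizations with $\cc=0$
exist exactly at the linearizable zeros (Proposition \ref{transverse}). In
dimension three we show that a nonzero $\cc$ is incompatible with the zero
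being isolated.

We then apply this criterion to concrete Poisson structures (see Theorem
\ref{examples}). The simplest one is
\begin{equation}\label{basic}
\{x,y\}=z^2,\qquad \{y,z\}=x,\qquad \{z,x\}=y
\end{equation}
on $\R^3$. It is integrable, and it is the classical limit of a well-studied
associative algebra \cite{Smith90}, but none of its symplectic groupoids has a
polarization. The same holds for the elliptic quadratic brackets on $\R^3$.
Our results are about smooth subbundles, as in \cite{Hawkins08}. They do not
exclude the singular polarizations of \cite{BCQT14}.

\medskip

Section 2 collects background on symplectic groupoids and their
polarizations. Section 3 describes a polarization along the units and
constructs the ideal $\cc$. Section 4 relates polarizations to linearization
and proves the main theorem, and Section 5 contains the examples. The appendix
proves the facts from commutative algebra that we use about isolated zeros.

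\section{Polarizations of symplectic groupoids}

In this section we fix our conventions. Our references are \cite{CDW87} for
symplectic groupoids and \cite{Hawkins08} for polarizations.

\subsection{Symplectic groupoids.}
Let $(\Sigma,\omega)\rightrightarrows M$ be a symplectic groupoid with source
$s$, target $t$ and inversion $\inv$, and put $n=\dim M$. The product
$\gamma\eta$ is defined when $s(\gamma)=t(\eta)$. We identify $M$ with the
Lagrangian submanifold of units. The complexified tangent bundle
$T_\C\Sigma\rightrightarrows T_\C M$ is again a groupoid, and we write
$X\cdot Y$ for its product. If $X$ and $Y$ are tangent to $\Sigma$ at the same
unit and $v=s_*X=t_*Y$, then
\begin{equation}\label{unit_product}
X\cdot Y=X+Y-v .
\end{equation}
The annihilator of a subspace $W$ is denoted by $W^\circ$.

For a covector $\alpha$ on $M$, define tangent vectors $\alpha^r$ and
$\alpha^l$ on $\Sigma$ by
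$$
\omega(\alpha^r,\cdot)=t^*\alpha,\qquad \omega(\alpha^l,\cdot)=s^*\alpha .
$$
The maps $\alpha\mapsto\alpha^r$ and $\alpha\mapsto\alpha^l$ are isomorphisms
onto $\ker s_*$ and $\ker t_*$, respectively, and
\begin{equation}\label{invariant}
\alpha^r_\gamma\cdot 0_\eta=\alpha^r_{\gamma\eta},\qquad
0_\gamma\cdot\alpha^l_\eta=\alpha^l_{\gamma\eta},\qquad
\inv_*\alpha^r=-\alpha^l .
\end{equation}
The Poisson structure of $M$ is given by $\pi^\sharp\alpha=t_*\alpha^r$ and
$\pi(\alpha,\beta)=\beta(\pi^\sharp\alpha)$. We have
\begin{equation}\label{anchors}
s_*\alpha^l=-\pi^\sharp\alpha,\qquad
\omega(\alpha^r,\beta^r)=-\pi(\alpha,\beta),\qquad
[(df)^r,(dh)^r]=(d\{f,h\})^r .
\end{equation}
At a unit $y$ one has $\alpha^r-\alpha^l=\pi^\sharp\alpha\in T_yM$, and we put
$$
\alpha^0=\tfrac12(\alpha^r+\alpha^l)=\alpha^r-\tfrac12\pi^\sharp\alpha .
$$
These vectors form the $(-1)$-eigenspace of $\inv_*$, which is a Lagrangian
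complement to $T_yM$. For $v\in T_yM$ they satisfy
\begin{equation}\label{zero_lift}
\omega(\alpha^0,v)=\alpha(v),\qquad
t_*\alpha^0=\tfrac12\pi^\sharp\alpha,\qquad
s_*\alpha^0=-\tfrac12\pi^\sharp\alpha .
\end{equation}

Every Poisson manifold is the space of units of a \emph{local} symplectic
groupoid, whose germ along the units is unique up to isomorphism
\cite{CDW87}. The formulas above remain valid for it.

\subsection{Definition and examples.}
The following is \cite[Definition 4.7]{Hawkins08}.

\begin{definition}\label{def_pol}
A polarization of $\Sigma$ is a smooth complex subbundle
$P\subset T_\C\Sigma$ which is
\begin{enumerate}
\item involutive and Lagrangian;
\item Hermitian: $\inv_*P=\overline P$;
\item multiplicative: for every composable pair $(\gamma,\eta)$,
$$
P_{\gamma\eta}=\{X\cdot Y \mid X\in P_\gamma,\ Y\in P_\eta,\ s_*X=t_*Y\}.
$$
\end{enumerate}
It is called real if $P=\overline P$.
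\end{definition}

We need the local version of this notion.

\begin{definition}\label{def_loc}
A polarization at $x\in M$ is a subbundle $P\subset T_\C\Omega$, over an open
neighbourhood $\Omega=\Omega^{-1}$ of $x$ in $\Sigma$, which satisfies (1) and
(2), and satisfies (3) whenever $\gamma,\eta,\gamma\eta\in\Omega$. We say that
$\pi$ is polarizable at $x$ if such a $P$ exists.
\end{definition}

This property depends only on the germ of $\pi$ at $x$, and it makes sense
whether or not $\pi$ is integrable. If some symplectic groupoid of $(M,\pi)$
has a polarization, then $\pi$ is polarizable at every point. We always shrink
$\Omega$ so that it contains the source and the target of each of its
elements.

\begin{example}[Linear Poisson structures]\label{linear}\em
Let $G$ be a Lie group with Lie algebra $\g$. The cotangent groupoid
$T^*G\rightrightarrows\g^*$ integrates the linear Poisson structure on $\g^*$,
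and the fibres of $T^*G\to G$ form a real polarization \cite{Hawkins08}. Hence
$\pi$ is polarizable at every zero at which it is linearizable.
\end{example}

The next example uses polarizations of K\"ahler type, as in
\cite{Hawkins08,BCST12}.

\begin{example}[Surfaces]\label{surfaces}\em
Let $n=2$, let $\pi$ be arbitrary and let $z$ be a complex coordinate near
$x$. By \eqref{zero_lift}, the vector fields $(dz)^r$ and $(d\bar z)^l$ are
independent at $x$. Let $P$ be their span near $x$. They are the Hamiltonian
vector fields of the commuting functions $z\circ t$ and $\bar z\circ s$, so
$P$ is involutive and Lagrangian, and
$$
P=\ker d(z\circ t)\cap\ker d(\bar z\circ s).
$$
This description shows that a product of vectors of $P$ lies in $P$. By
\eqref{invariant}, $P$ is Hermitian and each of its vectors is such a product.
Hence every Poisson structure on a surface is polarizable at every point.
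\end{example}

\section{Polarizations along the units.}

Let $P$ be a polarization at $x$. In this section $n$ is arbitrary. All the
subspaces defined below may have varying dimension, unless we state otherwise.

\subsection{Preliminaries.}
At a unit $y$, the Hermitian condition says that $P_y$ is preserved by the
antilinear involution $X\mapsto\overline{\inv_*X}$, whose fixed vectors are
the $v+i\alpha^0$ with $v$ and $\alpha$ real. Therefore
\begin{equation}\label{Lambda}
P_y=\{v+i\alpha^0\mid (v,\alpha)\in(\Lambda_y)_\C\}
\end{equation}
for a smooth real subbundle $\Lambda\subset TM\oplus T^*M$ of rank $n$. It is
Lagrangian for the form $\alpha(v')-\alpha'(v)$. We define
$$
F_y=\Lambda_y\cap T_yM,\qquad C_y=F_y^\circ,\qquad
Q_y=\{\alpha\in (T^*_yM)_\C\mid \alpha^r_y\in P_y\}.
$$
Thus $P_y\cap (T_yM)_\C=(F_y)_\C$, and $C_y$ is the projection of $\Lambda_y$
to $T_y^*M$.

\begin{lemma}\label{translation}
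Let $\gamma\in\Omega$. Then $\alpha^r_\gamma\in P_\gamma$ if and only if
$\alpha\in Q_{t(\gamma)}$, and $\alpha^l_\gamma\in P_\gamma$ if and only if
$\alpha\in\overline Q_{s(\gamma)}$. Equivalently,
$$
(t_*P_\gamma)^\circ=Q_{t(\gamma)},\qquad
(s_*P_\gamma)^\circ=\overline Q_{s(\gamma)} .
$$
\end{lemma}

\begin{proof}
By \eqref{invariant}, $\alpha^r_\gamma=\alpha^r_{t(\gamma)}\cdot0_\gamma$ and
$\alpha^r_{t(\gamma)}=\alpha^r_\gamma\cdot0_{\gamma^{-1}}$. Multiplicativity
gives the first equivalence, and the Hermitian condition turns it into the
second. Since $P$ is Lagrangian, $\alpha^r\in P$ holds if and only if
$t^*\alpha$ vanishes on $P$, and similarly for $\alpha^l$ and $s^*\alpha$.
\end{proof}

\begin{lemma}\label{units}
At every unit, $Q$ is isotropic for $\pi$, and
$$
Q+\overline Q=C_\C,\qquad Q\cap\overline Q=\ker(\pi|_C)_\C .
$$
In particular, $\rk(\pi|_C)=2(\dim C-\dim_\C Q)$.
\end{lemma}

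\begin{proof}
The isotropy of $Q$ follows from \eqref{anchors} and the isotropy of $P$. By
\eqref{unit_product} and multiplicativity, a vector of $s_*P\cap t_*P$ belongs
to $P$. Hence
\begin{equation}\label{intersection}
s_*P\cap t_*P=F_\C .
\end{equation}
Taking annihilators and using Lemma \ref{translation}, we get
$Q+\overline Q=C_\C$. Since both summands are isotropic, $Q\cap\overline Q$
lies in the kernel of $\pi|_C$.

Conversely, let $\alpha\in C$ be in this kernel, so that
$\pi^\sharp\alpha\in F$. Choose $v$ with $v+i\alpha^0\in P$. The images of this
vector under $t_*$ and $s_*$ are $v\pm\frac i2\pi^\sharp\alpha$. By
\eqref{intersection}, it follows that $v\in F$. Then $\alpha^0\in P$ and
$\alpha^r=\alpha^0+\frac12\pi^\sharp\alpha\in P$. As $\alpha$ is real, it lies
in $Q\cap\overline Q$. The last formula follows by counting dimensions.
\end{proof}

We shall use twice the following way of finding real vectors in $P$.

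\begin{lemma}\label{reality}
For $\gamma\in\Omega$, put
$$
\ell_\gamma=\{X\in P_\gamma\mid t_*X\in F_\C,\ s_*X\in F_\C\}.
$$
Assume that $t_*\colon\ell_\gamma\to (F_{t(\gamma)})_\C$ is bijective for all
$\gamma$ near a unit $y$. Then $\ell=\overline\ell$ near $y$.
\end{lemma}

\begin{proof}
At the units near $y$ we have $F_\C\subset\ell$, so $\ell=F_\C$ there. Given
$X\in\ell_\gamma$, choose $Y\in\ell_{\gamma^{-1}}$ with $t_*Y=s_*X$. Then
$X\cdot Y\in\ell_{t(\gamma)}\subset T_\C M$ is a unit of $T_\C\Sigma$, and so
$Y=\inv_*X$. This shows that $\inv_*\ell_\gamma\subset\ell_{\gamma^{-1}}$. On
the other hand, the Hermitian condition gives
$\inv_*\ell_\gamma=\overline{\ell_{\gamma^{-1}}}$.
\end{proof}

\subsection{The ideal of a polarization at a zero.}
Assume from now on that $\pi(x)=0$. Then $\g_x=T^*_xM$ is a Lie algebra, with
$[d_xf,d_xh]=d_x\{f,h\}$. Near $x$, the fibres $s^{-1}(x)$ and $t^{-1}(x)$
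coincide, and they form a local Lie group $G_x$ with Lie algebra $\g_x$. We put
$$
\cc=C_x\subset\g_x,\qquad c=\dim\cc .
$$
The next statement is a form of the correspondence between multiplicative
foliations of Lie groups and ideals \cite{Ortiz08,JoOr14}.

\begin{proposition}\label{ideal}
The subspace $\cc$ is an ideal of $\g_x$. Moreover, $Q_x=\cc_\C$ and
$\Lambda_x=F_x\oplus\cc$.
\end{proposition}

\begin{proof}
Lemma \ref{units} gives $Q_x=\cc_\C$. Since $\alpha^0=\alpha^r$ at $x$, it
follows that $\Lambda_x=F_x\oplus\cc$. For $g\in G_x$ near $x$, we have
$\ker s_*=\ker t_*=T_gG_x$. By Lemma \ref{translation}, the space
$P_g\cap (T_gG_x)_\C$ is both the right and the left translate of $\cc_\C$ by
$g$. Hence $\mathrm{Ad}_g\cc=\cc$.
\end{proof}

The spaces $F_y$, $C_y$ and $Q_y$ can jump as $y$ moves away from $x$. We now
express them through smooth bundle maps. Choose a subbundle $E\subset TM$ near
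$x$ with $T_xM=F_x\oplus E_x$. The projections $\Lambda\to TM/E$ and
$\Lambda\to T^*M/E^\circ$ are surjective at $x$, so their kernels are smooth
subbundles near $x$. By Proposition \ref{ideal}, these kernels are
complementary, and they are the graphs of smooth bundle maps
$$
S\colon C'\to E,\qquad b\colon F'\to E^\circ ,
$$
defined on subbundles $C'\subset T^*M$ and $F'\subset TM$ with $C'_x=\cc$ and
$F'_x=F_x$. Both maps vanish at $x$. Since $\Lambda$ is Lagrangian,
$C'=(F')^\circ$, and $S$ is symmetric as a bilinear form on $C'$. Thus
$$
TM=F'\oplus E,\qquad T^*M=C'\oplus E^\circ,\qquad
\Lambda=\{(v+S\alpha,\ \alpha+bv)\mid v\in F',\ \alpha\in C'\}.
$$
In particular, $F=\ker b$ and $C=C'\oplus\operatorname{im}b$. Let $p_{F'}$ and
$p_E$ be the projections of $TM$ onto the two summands. As $b_x=0$, near $x$
there is a unique smooth bundle map $N\colon C'_\C\to E^\circ_\C$ with
\begin{equation}\label{N}
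N\alpha=\tfrac i2\,b\,p_{F'}\pi^\sharp(\alpha+N\alpha).
\end{equation}
Define $H\colon C'_\C\to E_\C$ by
\begin{equation}\label{H}
H\alpha=S\alpha-\tfrac i2\,p_E\pi^\sharp(\alpha+N\alpha).
\end{equation}

\begin{proposition}\label{ranks}
Near $x$, we have $Q=\{\alpha+N\alpha\mid\alpha\in\ker H\}$ and
\begin{equation}\label{rank_formula}
\rk(\pi|_C)=2(\rk b+\rk H).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Lambda}, a covector $\beta$ lies in $Q$ if and only if
$(\frac12\pi^\sharp\beta,-i\beta)\in\Lambda_\C$. Write $\beta=\alpha+\alpha''$,
with $\alpha\in C'_\C$ and $\alpha''\in E^\circ_\C$. The condition becomes
$$
\alpha''=\tfrac i2\,b\,p_{F'}\pi^\sharp\beta,\qquad
S\alpha=\tfrac i2\,p_E\pi^\sharp\beta ,
$$
that is, $\alpha''=N\alpha$ and $H\alpha=0$. Hence $\dim_\C Q=c-\rk H$. Since
$\dim C=c+\rk b$, formula \eqref{rank_formula} follows from Lemma \ref{units}.
\end{proof}

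\section{Polarizations and linearization.}

\subsection{Polarizations with zero ideal.}
For real polarizations, the next result is a special case of the picture in
\cite[Section 7]{Hawkins08}, and it rests on Weinstein's affine structure on
the leaves of a Lagrangian foliation \cite{We71}. Here we do not assume that
the polarization is real.

\begin{proposition}\label{transverse}
A Poisson structure is smoothly linearizable at a zero $x$ if and only if it
has a polarization at $x$ with $\cc=0$. Every such polarization is real near
$x$.
\end{proposition}

\begin{proof}
The polarization of Example \ref{linear} has $\cc=0$. Conversely, assume that
$\cc=0$. By Proposition \ref{ranks}, $Q=0$ near $x$, and so $C=0$ and $F=TM$ by
Lemma \ref{units}. By Lemma \ref{translation}, $s_*$ and $t_*$ map $P$
isomorphically onto $T_\C M$. Lemma \ref{reality} shows that $P$ is real.
Hence $P$ is a Lagrangian foliation having $M$ as a leaf.

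Choose independent first integrals $p=(p_1,\dots,p_n)$ of $P$ near $x$ which
vanish on $M$. Their Hamiltonian vector fields $X_j$, defined by
$\omega(X_j,\cdot)=dp_j$, commute and span $P$. So there are coordinates
$x^1,\dots,x^n$ on $M$, centred at $x$, with $X_j|_M=\partial/\partial x^j$.
For every function $f$ on $M$,
\begin{equation}\label{derivative}
(df)^r(p_j)\big|_M=\omega(X_j,(df)^r)\big|_M=-\frac{\partial f}{\partial x^j}.
\end{equation}

On the $3n$-dimensional manifold of composable pairs, the map
$(\gamma,\eta)\mapsto(p(\gamma),p(\eta))$ is a submersion near $(x,x)$. Indeed,
the kernel of its differential consists of the composable pairs of vectors of
$P$, and has dimension $n$. By multiplicativity, $p(\gamma\eta)$ is constant
along this kernel. Thus $p(\gamma\eta)=\mu(p(\gamma),p(\eta))$ for a smooth map
$\mu$. Differentiating in the direction $(\alpha^r_{t(\eta)},0_\eta)$, we find
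$$
dp(\alpha^r_\eta)=D_1\mu(0,p(\eta))\,dp(\alpha^r_{t(\eta)}).
$$
For $\alpha=dx^i$ the last factor is constant, by \eqref{derivative}. Hence the
vector fields $(dx^i)^r$ send functions of $p$ to functions of $p$, and so do
their commutators. By \eqref{anchors}, $(d\{x^i,x^k\})^r(p_j)$ is then constant
on $M$. By \eqref{derivative}, the function $\{x^i,x^k\}$ has constant first
derivatives. It vanishes at $x$, and so it is linear.
\end{proof}

\subsection{Isolated zeros in dimension three.}

\begin{definition}\label{def_isolated}
Let $x$ be a zero of $\pi$, and let $I_\pi$ be the ideal generated by the
Taylor series at $x$ of the coefficients of $\pi$, in the ring of formal power
series. The zero is algebraically isolated if $I_\pi$ has finite codimension.
\end{definition}

The ideal $I_\pi$ does not depend on the choice of coordinates.

\begin{theorem}\label{main}
Let $x$ be an algebraically isolated zero of a smooth Poisson structure $\pi$
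on a $3$-manifold. Then $\pi$ is polarizable at $x$ if and only if $\pi$ is
smoothly linearizable at $x$. In that case, every polarization at $x$ is real
near $x$.
\end{theorem}

In the rest of this section, $n=3$, the zero $x$ is algebraically isolated and
$P$ is a polarization at $x$. By Proposition \ref{transverse}, we have to
exclude the values $c=1,2,3$. This is done in Lemmas \ref{three}, \ref{one} and
\ref{two} below, with the help of Lemma \ref{koszul} from the appendix. Since
$\pi$ has rank at most two, \eqref{rank_formula} gives
\begin{equation}\label{bound}
\rk b+\rk H\leq1
\end{equation}
at every point near $x$. A hat denotes the Taylor series at $x$.

\begin{lemma}\label{three}
The dimension $c$ is different from $3$.
\end{lemma}

\begin{proof}
If $c=3$, then $E=TM$ and $N=0$. As a bilinear form on $T^*_\C M$, we have
$H=S-\frac i2\pi$, and so $H-H^{\top}=-i\pi$. By \eqref{bound}, the $2\times2$
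minors of $H$ vanish, and hence so do those of $\widehat H$. The ring of
complex formal power series is factorial, so that $\widehat H=X\otimes Y$ for
two formal complex vector fields $X$ and $Y$. Then $\widehat\pi=iX\wedge Y$,
which contradicts Lemma \ref{koszul}\,(ii).
\end{proof}

\begin{lemma}\label{one}
The dimension $c$ is different from $1$.
\end{lemma}

\begin{proof}
Assume that $c=1$. At every point near $x$ we have
$Q+\overline Q=C_\C\supset C'_\C\neq0$, so $Q\neq 0$. By Proposition
\ref{ranks}, $H=0$ and $Q$ is a smooth line bundle. Let $\vartheta$ be a
complex $1$-form spanning it. By Lemma \ref{translation}, $t^*\vartheta$ and
$s^*\bar\vartheta$ vanish on $P$. As $P$ is involutive, $d\vartheta$ vanishes
on $t_*P=\ker\vartheta$. The formal Frobenius theorem gives a complex formal
power series $z$, with $z(x)=0$, such that $dz$ is $\widehat\vartheta$ times a
unit. Then $z\circ t$ and $\bar z\circ s$ are formal first integrals of $P$ at
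the unit $x$.

By the formal Frobenius theorem again, the formal first integrals of $P$ form
a ring $\C[[p_1,p_2,p_3]]$, and we can take $p_1=z\circ t$. The function $p_1$
vanishes on $G_x$. Since $P_x$ meets $(T_xG_x)_\C$ in the line $\cc_\C$, the
restrictions of $p_2$ and $p_3$ to $G_x$ have independent differentials. Write
$\bar z\circ s=\Phi(p_1,p_2,p_3)$. This function also vanishes on $G_x$, so
$\Phi(0,p_2,p_3)=0$. Therefore
$$
\bar z\circ s=k\cdot (z\circ t)
$$
for a formal function $k$ on $\Sigma$. It is a unit, because $\bar z\circ s$
has nonzero differential. For any formal function $f$ on $M$, the vector field
$(df)^r$ annihilates $\bar z\circ s$, and so
$$
0=(df)^r(k)\cdot(z\circ t)+k\cdot(\{f,z\}\circ t).
$$
Restricting to $M$, we see that $z$ divides $\{f,z\}$. This contradicts Lemma
\ref{koszul}\,(iii).
\end{proof}

Now let us consider the case $c=2$. Here $F'$ is a line field. Choose
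coordinates $(u,w_1,w_2)$ centred at $x$ such that $v=\partial_u$ spans $F'$.
Then $dw_1$ and $dw_2$ span $C'$. We put
$$
\varphi=\{w_1,w_2\},\qquad V=\{\varphi\neq0\}.
$$
Our aim is to control the variation of $\varphi$ along the lines of $F'$.

\begin{lemma}\label{onV}
At the points of $V$ near $x$, we have $b=0$. There $F=\R v$, and $Q$ is a
smooth line bundle with $Q\oplus\overline Q=C'_\C$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the section of $E^\circ$ with $\varepsilon(v)=1$, and
write $bv=\beta\varepsilon$. By \eqref{N},
$$
N\alpha=\tfrac i2\,\beta\,\pi(\alpha,\varepsilon)\,\varepsilon .
$$
It follows that $\pi(\alpha+N\alpha,\alpha'+N\alpha')=\pi(\alpha,\alpha')$ for
all $\alpha,\alpha'\in C'_\C$. At a point where $b\neq0$, we have $H=0$ by
\eqref{bound}. Then all the covectors $\alpha+N\alpha$ lie in the isotropic
space $Q$, and so $\varphi=0$. Hence $b=0$ on $V$. There $C=C'$ and $\pi|_C$ is
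nondegenerate, and the rest follows from Lemma \ref{units} and Proposition
\ref{ranks}.
\end{proof}

\begin{lemma}\label{ode}
There is a smooth real function $\lambda$, defined on a full neighbourhood of
$x$ in $M$, such that
\begin{equation}\label{ode_eq}
\partial_u^2(1/\varphi)=\lambda\,\partial_u(1/\varphi)\qquad\text{on }V.
\end{equation}
\end{lemma}

\begin{proof}
Recall the Bott connection $\nabla_X\zeta=i_Xd\zeta\in P^\circ$, defined for
$X\in P$ and for sections $\zeta$ of $P^\circ$. It satisfies the Leibniz rule.
So if $X$ is tangent to $M$, then $\nabla_X\zeta$ depends only on the values of
$\zeta$ at the points of $M$.

We first work near a point $y\in V$. Let $\vartheta$ span $Q$. Since
$\varphi\neq0$, the vectors $\pi^\sharp\vartheta$, $\pi^\sharp\bar\vartheta$
and $v$ form a basis of $T_\C M$. By Lemma \ref{translation}, $P$ contains
$\vartheta^r$ and $\bar\vartheta^l$, and
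$$
t_*P=\langle v,\pi^\sharp\vartheta\rangle,\qquad
s_*P=\langle v,\pi^\sharp\bar\vartheta\rangle .
$$
The images of $\vartheta^r$ and $\bar\vartheta^l$ under $(t_*,s_*)$ are
$(\pi^\sharp\vartheta,0)$ and $(0,-\pi^\sharp\bar\vartheta)$. Consequently,
$$
P=\C\vartheta^r\oplus\C\bar\vartheta^l\oplus\ell ,
$$
where $\ell$, defined in Lemma \ref{reality}, is a smooth line bundle. It
equals $\C v$ along $M$, so $t_*\colon\ell\to F_\C$ is bijective near $y$, and
$\ell$ is real. Applying $t_*$ and $s_*$, we also see that every real vector of
$P$ lies in $\ell$.

Near $y$, the symplectic leaves are surfaces transverse to $v$. Choose a local
Casimir function $\kappa$ with $h=v(\kappa)\neq0$, and put $v_0=v/h$. Near the
unit $y$ we have $\kappa\circ t=\kappa\circ s$. Let $\xi$ be the real section
of $\ell$ with $\xi(\kappa\circ t)=1$. Then $t_*\xi=v_0$ and $s_*\xi=v_0$. The
form $\theta=i_\xi\omega$ is a real section of $P^\circ$, and so is
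$\Lie_\xi\theta=\nabla_\xi\theta$. The real elements of $P^\circ$ are the
multiples of $\theta$. Hence $\Lie_\xi\theta=\lambda_0\theta$ for a real
function $\lambda_0$. Since $\Lie_\xi\omega=d\theta$, we get
\begin{equation}\label{second}
\Lie_\xi^2\omega=d\lambda_0\wedge\theta+\lambda_0\,\Lie_\xi\omega .
\end{equation}

By \eqref{anchors}, the forms $\omega$ and
$-t^*(\varphi^{-1}dw_1\wedge dw_2)$ have the same restriction to the
$s$-fibres. The flow of $\xi$ permutes the $s$-fibres, and $t$ maps it to the
flow of $v_0$, which preserves $w_1$ and $w_2$. Therefore, for every $j\geq0$,
$$
\Lie^j_\xi\omega=-t^*\big(v_0^j(1/\varphi)\,dw_1\wedge dw_2\big)
\qquad\text{on }\ker s_* .
$$
Moreover, $\theta((dw_i)^r)=-dw_i(v_0)=0$. Evaluating \eqref{second} at the
units on the pair $((dw_1)^r,(dw_2)^r)$, and dividing by $\varphi^2$, we obtain
$v_0^2(1/\varphi)=\lambda_0\,v_0(1/\varphi)$. Now put
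$\lambda_1=v_0(h)+h\lambda_0$ on $M$. From $v=hv_0$ and the Leibniz rule, it
follows that
\begin{equation}\label{rescaled}
v^2(1/\varphi)=\lambda_1\,v(1/\varphi),\qquad
\nabla_v(i_v\omega)=\lambda_1\,i_v\omega .
\end{equation}

It remains to extend $\lambda_1$ across the boundary of $V$. The vector
$v+i(bv)^0$ lies in $P$ at every unit near $x$. Extend it to a smooth section
$X$ of $P$ near $x$, and define a smooth function on $M$ near $x$ by
$$
\lambda=-\operatorname{Re}\,\big(\nabla_X(i_X\omega)\big)\big((du)^0\big).
$$
On $V$ we have $X=v$, by Lemma \ref{onV}. Since $\omega(v,(du)^0)=-1$, the
second equation in \eqref{rescaled} shows that $\lambda=\lambda_1$ near every
$y\in V$. The first one is then \eqref{ode_eq}.
\end{proof}

\begin{lemma}\label{harnack}
For all $(u,w)$ near $x$, we have $|\varphi(u,w)|\leq2|\varphi(0,w)|$.
\end{lemma}

\begin{proof}
Choose a box $|u|\leq r$, $|w|\leq r$ on which Lemma \ref{ode} holds and
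$|\lambda|\leq K$. Fix $w$, and put
$$
\psi(u)=\int_0^u\exp\Big(\int_0^\sigma\lambda(\tau,w)\,d\tau\Big)\,d\sigma .
$$
On any interval where $\varphi(\cdot,w)$ does not vanish, \eqref{ode_eq} says
that $1/\varphi$ is a linear combination of $1$ and $\psi$. It is thus bounded,
and $\varphi$ cannot tend to zero at an endpoint of the interval. So
$\varphi(\cdot,w)$ vanishes either identically or nowhere on $[-r,r]$.

In the first case there is nothing to prove. In the second,
$$
\varphi(u,w)=\frac{\varphi(0,w)}{1+a\psi(u)}
$$
for a constant $a$ such that $1+a\psi>0$ on $[-r,r]$. Since
$\pm\psi(\pm r)\geq re^{-Kr}$, we have $|a|\leq e^{Kr}/r$. Also
$|\psi(u)|\leq e^{Kr}|u|$. Hence $|a\psi(u)|\leq\frac12$ for
$|u|\leq\frac12re^{-2Kr}$, and this range does not depend on $w$.
\end{proof}

\begin{lemma}\label{two}
The dimension $c$ is different from $2$.
\end{lemma}

\begin{proof}
Assume that $c=2$, and consider the $1$-form
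$$
\eta=\varphi\,du+a_1\,dw_1+a_2\,dw_2,\qquad
a_1=\{w_2,u\},\quad a_2=\{u,w_1\}.
$$
By Lemma \ref{koszul}\,(i), there is a formal $1$-form
$\rho=\rho_0\,du+\rho_1\,dw_1+\rho_2\,dw_2$ with
$d\widehat\eta=\rho\wedge\widehat\eta$. In particular,
\begin{equation}\label{division}
\partial_u\widehat a_i-\partial_{w_i}\widehat\varphi
=\rho_0\,\widehat a_i-\rho_i\,\widehat\varphi,\qquad i=1,2 .
\end{equation}
By Proposition \ref{ideal}, $\cc=\langle d_xw_1,d_xw_2\rangle$ is an ideal,
which gives $\partial_ua_i(x)=0$. Evaluating \eqref{division} at $x$, we get
$\partial_{w_i}\varphi(x)=0$. Thus $\varphi(0,w)=O(|w|^2)$. By Lemma
\ref{harnack}, the functions $\varphi$ and $\partial_{w_i}\varphi$ vanish along
the $u$-axis near $x$.

On this axis, \eqref{division} reduces to
$\partial_u\widehat a_i=\rho_0\widehat a_i$. As $a_i(x)=0$, it follows that
$\widehat a_i(u,0)=0$. Hence $I_\pi\subset(w_1,w_2)$, and the zero $x$ is not
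algebraically isolated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A linearizable zero is polarizable by Example \ref{linear}. Conversely, Lemmas
\ref{three}, \ref{one} and \ref{two} show that any polarization at $x$ has
$\cc=0$. By Proposition \ref{transverse}, it is real near $x$, and $\pi$ is
linearizable.
\end{proof}

\begin{remark}\em
The hypothesis on the zero cannot be removed. For any function $f$ on $\R^2$,
the Poisson structure $f(w)\,\partial_{w_1}\wedge\partial_{w_2}$ on
$\R^2\times\R$ is polarizable at every point: take the product of the
polarizations of Examples \ref{surfaces} and \ref{linear}. For $f=|w|^2$, it is
not linearizable at the origin.
\end{remark}

\section{Poisson manifolds without polarizations.}

\subsection{Local examples.}
A smooth function $f$ on $\R^3$ defines the \emph{Jacobian} Poisson structure
$\pi_f$, given by
$$
\{x,y\}=\partial_zf,\qquad\{y,z\}=\partial_xf,\qquad\{z,x\}=\partial_yf .
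$$
Its zeros are the critical points of $f$. Such a zero is algebraically isolated
if and only if its Milnor number is finite.

\begin{corollary}\label{jacobian}
The Poisson structure $\pi_f$ is not polarizable at any degenerate critical
point of $f$ with finite Milnor number.
\end{corollary}

\begin{proof}
Otherwise $\pi_f$ is linearizable, by Theorem \ref{main}. In linearizing
coordinates, $I_{\pi_f}$ is generated by linear forms. Having finite
codimension, it is the maximal ideal. This means that the Hessian of $f$ is
nondegenerate.
\end{proof}

\begin{example}[The cusp]\label{cusp}\em
For $f=\frac12(x^2+y^2)+\frac13z^3$ we obtain the bracket \eqref{basic}. Here
$I_\pi=(x,y,z^2)$, so $\pi_f$ is not polarizable at the origin. It is the
classical limit of the algebra with relations $[x,y]=i\hbar z^2$,
$[y,z]=i\hbar x$ and $[z,x]=i\hbar y$, which belongs to the family studied in
\cite{Smith90}. Corollary \ref{jacobian} applies in the same way to all the
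simple singularities other than $A_1$.
\end{example}

\begin{example}[Elliptic brackets]\label{elliptic}\em
For $f=\frac13(x^3+y^3+z^3)+\tau xyz$ with $\tau\in\R$ and $\tau\neq-1$, we
obtain
$$
\{x,y\}=z^2+\tau xy,\qquad\{y,z\}=x^2+\tau yz,\qquad\{z,x\}=y^2+\tau zx .
$$
These brackets are classical limits of the three-dimensional Sklyanin algebras
\cite{ATV90}. The three quadrics have no common zero in $\C^3\setminus\{0\}$,
so $\pi_f$ is not polarizable at the origin.
\end{example}

\begin{example}[Simple isotropy]\label{simple}\em
A zero with isotropy Lie algebra $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\R)$ is
algebraically isolated. In the first case it is linearizable by Conn's theorem
\cite{Conn85}, and hence polarizable. In the second case, Weinstein constructed
in \cite{We83} a perturbation of the linear structure, flat at the origin,
which is not smoothly linearizable. By Theorem \ref{main}, it is not
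polarizable. So polarizability is not determined by the Taylor series of $\pi$.
\end{example}

\subsection{Integrable examples.}
We finally check that the obstruction occurs for global symplectic groupoids.
By the theorem of Crainic and Fernandes \cite{CrFe04}, a Poisson manifold is
integrable if and only if its monodromy groups are locally uniformly discrete.
These groups are quotients of the second homotopy groups of the symplectic
leaves. In particular, a Poisson manifold is integrable if $\pi_2(L)=0$ for
every leaf $L$.

\begin{theorem}\label{examples}
The polynomial Poisson structures of Examples \ref{cusp} and \ref{elliptic} are
integrable, and none of their symplectic groupoids admits a polarization. Every
$3$-manifold carries a smooth Poisson structure with the same two properties.
In dimensions less than three, every Poisson structure is polarizable at every
point.
\end{theorem}

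\begin{proof}
In both examples, the origin is the only critical point of $f$, and it is not a
local extremum. The other leaves of $\pi_f$ are surfaces on which $f$ is
constant. A compact one would bound a compact region of $\R^3$, in whose
interior $f$ has a local extremum. So these surfaces are noncompact, and hence
aspherical. It follows that $\pi_f$ is integrable. A polarization of any of its
symplectic groupoids would restrict to a polarization at the origin, which is
impossible by Corollary \ref{jacobian}.

Now let $\chi$ be a compactly supported function on $\R^3$, equal to $1$ near
the origin. In dimension three, the product of a Poisson bivector and a
function is again Poisson. So $\chi\pi_f$, placed in a chart and extended by
zero, is a Poisson structure on any given $3$-manifold. Its leaves are points
and open subsets of the two-dimensional leaves of $\pi_f$. They are aspherical,
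so the structure is integrable. It has the same germ as $\pi_f$ at the centre
of the chart, and hence it is not polarizable there.

The last statement follows from Example \ref{surfaces}, and from Example
\ref{linear} in dimension one, where $\pi=0$.
\end{proof}

\appendix

\section{Isolated zeros and the Koszul complex.}

Let $R=\mathbb K[[x_1,x_2,x_3]]$, where $\mathbb K$ is $\R$ or $\C$, and let
$\mathfrak m$ be its maximal ideal. Let $\pi$ be a formal Poisson structure
vanishing at the origin, and put
$$
\eta=\{x_2,x_3\}\,dx_1+\{x_3,x_1\}\,dx_2+\{x_1,x_2\}\,dx_3 .
$$
The Jacobi identity is equivalent to $\eta\wedge d\eta=0$, and the coefficients
of $\eta$ generate $I_\pi$. Note that the codimension of $I_\pi$ does not
change when we extend scalars from $\R$ to $\C$. The first statement below is
an instance of de Rham's division lemma.

\begin{lemma}\label{koszul}
Assume that $I_\pi$ has finite codimension in $R$. Then:
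\begin{itemize}
\item[(i)] there is a formal $1$-form $\rho$ with $d\eta=\rho\wedge\eta$;
\item[(ii)] there are no formal vector fields $X$, $Y$ with $\pi=X\wedge Y$;
\item[(iii)] there is no $z\in\mathfrak m\setminus\mathfrak m^2$ with
$\{R,z\}\subset(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Three elements generating an $\mathfrak m$-primary ideal of $R$ form a regular
sequence, and so their Koszul complex is exact below the top degree
\cite[Chapters 17 and 18]{Eisenbud95}. This complex is the module of formal
differential forms with the differential $\eta\wedge(\cdot)$. Thus every
$2$-form $\sigma$ with $\eta\wedge\sigma=0$ can be written as
$\rho\wedge\eta$. Taking $\sigma=d\eta$ proves (i).

Assume that $\pi=X\wedge Y$. Then $\eta(X)=\eta(Y)=0$. The $2$-form
$\sigma=i_X(dx_1\wedge dx_2\wedge dx_3)$ satisfies $\eta\wedge\sigma=0$, so the
coefficients of $X$ lie in $I_\pi$. The same holds for $Y$. Hence
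$I_\pi\subset I_\pi^2$, and $I_\pi=0$ by Nakayama's lemma. This is a
contradiction, and (ii) follows.

Finally, assume that $z$ is as in (iii), and choose formal coordinates with
$x_1=z$. Then $I_\pi$ is contained in the proper ideal $(x_1,\{x_2,x_3\})$. By
Krull's height theorem, this ideal has height at most two, and so it does not
have finite codimension.
\end{proof}

\end{document}
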